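\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sixth Busemann--Petty problem]
{The sixth Busemann--Petty problem for sections of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40; Secondary 52A20, 52A23, 52A38}
\keywords{Busemann--Petty problems, sections, projections, Fourier transform, log-concave measures}

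\begin{abstract}
Multiply the volume of a $k$-dimensional projection of a convex body in $\bbr^n$ by the volume of the largest complementary section, and maximize over all subspaces. Do ellipsoids minimize the result among bodies of given volume? For $k=n-1$ this is a theorem of Petty. For $k=1$ and symmetric bodies it is the sixth Busemann--Petty problem. We show that the answer is negative for symmetric bodies when $4\le k\le\delta n$, by a factor exponential in $k$. The threshold $4$ is sharp: for $k\le3$ ellipsoids are minimizers up to a factor tending to $1$ as $n\to\infty$. Without symmetry, the answer is negative in high dimensions for every fixed $k$, including $k=1$.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a convex body $K\subset\bbr^n$ can be estimated by the product of a projection and a complementary section. Given a $k$-dimensional subspace $F$, $0<k<n$, let
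\begin{equation}\label{r}
r_K(F)=\frac{\vol_k(K|F)\,\max_{y\in F}\vol_{n-k}\big(K\cap(y+F^\perp)\big)}{\vol_n(K)} .
\end{equation}
Then $r_K(F)\ge1$ by Fubini's theorem, and $r_K(F)\le\binom nk$ by a theorem of Rogers and Shephard \cite{RS}. If $K$ is an ellipsoid, this ratio has the constant value $b_{n,k}=\kappa_k\kappa_{n-k}/\kappa_n$, where $\kappa_m$ is the volume of the unit ball in $\bbr^m$. The number $r_k(K)=\sup_F r_K(F)$ is an affine invariant. We ask whether
\begin{equation}\label{q}
r_k(K)\ge b_{n,k}.
\end{equation}

Both extreme values of $k$ are classical. For $k=n-1$, the numerator in \eqref{r} is the volume of a circumscribed cylinder, and \eqref{q} holds for every convex body. This follows from Petty's projection inequality \cite{P} and the Brunn--Minkowski inequality for the difference body. For $k=1$ and origin-symmetric $K$, the number $r_K(F)/n$ is the relative volume of the largest inscribed double cone with base $K\cap F^\perp$. In this case \eqref{q} is the sixth problem in the list of Busemann and Petty \cite{BP}; see \cite{MM} for related questions on normed spaces. The companion inequality $\min_F r_K(F)\le b_{n,1}$ for symmetric bodies is due to Lutwak \cite{L}; see also \cite{Mu}. We know of no earlier result on \eqref{q} for $1<k<n-1$, or for $k=1$ and non-symmetric bodies in dimension $n\ge3$. We have not found these extensions of the problem stated in print.

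Denote by $\beta(n,k)$ the infimum of $r_k(K)/b_{n,k}$ over origin-symmetric convex bodies, and by $\beta^*(n,k)$ the infimum over all convex bodies. Both numbers are at most $1$, and \eqref{q} asserts equality. We prove that, with absolute constants $\delta>0$ and $\theta<1$,
\begin{alignat}{2}
\lim_{n\to\infty}\beta(n,k)&=1 &\qquad&\text{for } k=1,2,3,\label{a}\\
\delta^k\le\beta(n,k)&\le e^{-\delta k} &&\text{for } 4\le k\le\delta n,\label{b}\\
\limsup_{n\to\infty}\beta^*(n,k)&\le\theta^k &&\text{for every } k\ge1.\label{c}
\end{alignat}
Thus \eqref{q} is false in general, and for symmetric bodies it holds asymptotically in exactly three codimensions. We stress that \eqref{a} is only asymptotic. The exact inequality for $k\le3$, and in particular the problem in its original form, is not proved here.

Section 2 collects notation and known facts. In Section 3 we prove \eqref{a} by finding a large ellipsoid of dimension $k\le 3$ inside $K$ whose span carries an almost Gaussian marginal; see Theorem \ref{t1}. Section 4 is devoted to \eqref{b} and \eqref{c}; see Theorems \ref{t2}, \ref{t3}, and \ref{t4}.

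Several ideas come from elsewhere. Lemma \ref{l1} is a form of the dimensional reduction formula of Parisi and Sourlas \cite{PS} and Brydges and Imbrie \cite{BI}. Its versions for hyperplane arrangements are due to M\'esz\'aros and Postnikov \cite{MP} and Helmuth \cite{H}. Lemma \ref{l3} is a variant of the central limit theorem for inner products of Jiang, Lee, and Vempala \cite{JLV}, and our proof uses the Stein kernel of \cite{CFP}. Lemma \ref{l4} follows Ball's method \cite{B} of estimating sections by the Fourier transform and the Brascamp--Lieb inequality. The device of intersecting a standard body with a ball that carries most of its volume appears in \cite{K1}.

\section{Preliminaries}

\subsection{Sections and projections}
We write $B^n$ and $S^{n-1}$ for the Euclidean unit ball and sphere, and $G_{n,k}$ for the Grassmann manifold. The orthogonal projection onto $F$ is $P_F$, so that $K|F=P_FK$. The support function of $K$ is $h_K$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. Invariant measures on spheres and Grassmannians have total mass $1$. The density of a random vector $Z$ is denoted by $p_Z$.

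Let $X$ be uniformly distributed in $K$, and let $L:\bbr^n\to\bbr^k$ be a linear surjection with kernel $F^\perp$. Then
\begin{equation}\label{rl}
r_K(F)=\vol_k(LK)\,\sup p_{LX}.
\end{equation}
Indeed, this is \eqref{r} when $L=P_F$, and the right-hand side does not change when $L$ is composed with an automorphism of $\bbr^k$. This explains the affine invariance of $r_k(K)$. If $K=-K$, the largest section in \eqref{r} is the central one, by Brunn's theorem.

The standard bounds $\sqrt{m/2\pi}\le\kappa_{m-1}/\kappa_m\le\sqrt{(m+1)/2\pi}$ give
\begin{equation}\label{ball}
\kappa_k\Big(\frac{n-k}{2\pi}\Big)^{k/2}\le b_{n,k}\le\kappa_k\Big(\frac{n+1}{2\pi}\Big)^{k/2}.
\end{equation}
We also need the inequalities of Urysohn and Aleksandrov \cite{S}:
\begin{gather}
\vol_k(K|F)\le\kappa_k\Big(\int_{S^{n-1}\cap F}h_K(u)\,du\Big)^k,\label{ur}\\
\int_{G_{n,k}}\vol_k(K|F)\,dF\ge\kappa_k\big(\vol_n(K)/\kappa_n\big)^{k/n}.\label{al}
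\end{gather}

The geometric Brascamp--Lieb inequality \cite{B} reads as follows. If unit vectors $w_i\in F$ and numbers $c_i>0$ satisfy $\sum_i c_i\,w_i\otimes w_i=I_F$, then for nonnegative integrable functions $g_i$ on $\bbr$,
\begin{equation}\label{bl}
\int_F\prod_i g_i(\lng\xi,w_i\rng)^{c_i}\,d\xi\le\prod_i\Big(\int_\bbr g_i\Big)^{c_i}.
\end{equation}

\subsection{Log-concave measures}
A random vector is \emph{isotropic} if it has mean zero and identity covariance. A convex body is isotropic if its uniform distribution is. Every convex body has an isotropic affine image, and linear images of log-concave random vectors are log-concave. We use three known results, in which $C$ is an absolute constant.

\smallskip
(A) (Klartag \cite{K2}.) If $X$ is isotropic and log-concave in $\bbr^n$, $n\ge2$, then every smooth function $f$ satisfies
\[
\Var f(X)\le A_n\,\E|\nabla f(X)|^2,\qquad A_n=C\log n .
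\]
In particular, $\Var|X|^2\le4A_nn$.

\smallskip
(B) (Klartag and Lehec \cite{KL}.) An isotropic log-concave density on $\bbr^n$ is bounded by $C^n$. In particular, an isotropic convex body has volume at least $C^{-n}$.

\smallskip
(C) (See \cite[Proposition 2]{CS}.) If log-concave random vectors in $\bbr^k$ converge in distribution to a nondegenerate Gaussian vector, then their densities converge uniformly.

\section{Inscribed ellipsoids and codimension at most three}

\subsection{Dimensional reduction}
Let $a_1,\dots,a_N$ be vectors spanning $\bbr^n$. For $J\subset\{1,\dots,N\}$ with $|J|=n$, let $\Delta_J$ be the square of the determinant of the vectors $a_j$, $j\in J$.

\begin{lemma}\label{l1}
Let $\chi_1,\dots,\chi_N\in C^1[0,\infty)$ have compact support. For $y,z\in\bbr^n$, put $s_j=\lng a_j,y\rng^2+\lng a_j,z\rng^2$. Then
\begin{equation}\label{dr}
\sum_{|J|=n}\Delta_J\int_{\bbr^{2n}}\prod_{j\in J}\big(-\chi_j'(s_j)\big)\prod_{j\notin J}\chi_j(s_j)\,dy\,dz=\pi^n\prod_{j=1}^N\chi_j(0).
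\end{equation}
\end{lemma}

\begin{proof}
First take $\chi_j(s)=e^{-t_js}$ with $t_j\ge1$, and let $A=\sum_j t_j\,a_j\otimes a_j$. By the Cauchy--Binet formula, the left-hand side of \eqref{dr} equals
\[
\det A\int_{\bbr^{2n}}e^{-\lng Ay,y\rng-\lng Az,z\rng}\,dy\,dz=\pi^n .
\]
So \eqref{dr} holds for exponentials.

Both sides of \eqref{dr} are linear in each $\chi_j$. They are continuous with respect to the norm $\sup_s e^s(|\chi(s)|+|\chi'(s)|)$, because $\sum_j s_j$ is a positive definite quadratic form in $(y,z)$. A compactly supported $\chi\in C^1[0,\infty)$ has the form $\chi(s)=v\,g(v)$, where $v=e^{-s}$ and $g\in C^1[0,1]$. Approximating $g$ by polynomials in $C^1[0,1]$, we approximate $\chi$ in the above norm by linear combinations of exponentials. This gives \eqref{dr}.
\end{proof}

For $n=1$, the next statement is the theorem of Archimedes that a coordinate of a random point on $S^2$ is uniformly distributed.

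\begin{lemma}\label{l2}
Let $K$ be an origin-symmetric convex body in $\bbr^n$. There is a random linear map $T:\bbr^3\to\bbr^n$ such that $T(B^3)\subset K$ almost surely, and $Tu$ is uniformly distributed in $K$ for each fixed $u\in S^2$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and choose a polytope
\[
P=\{x:\ |\lng a_j,x\rng|\le1,\ j=1,\dots,N\},\qquad (1-\eps)K\subset P\subset K .
\]
Let $\chi\in C^1[0,\infty)$ be nonincreasing, equal to $1$ on $[0,(1-\eps)^2]$, and equal to $0$ on $[1,\infty)$. On the space of $n\times3$ matrices define
\[
\Psi(T)=\sum_{|J|=n}\Delta_J\prod_{j\in J}\big(-\chi'(|T^*a_j|^2)\big)\prod_{j\notin J}\chi(|T^*a_j|^2).
\]
This function is nonnegative and invariant under $T\mapsto TO$, $O\in O(3)$. It vanishes unless $|T^*a_j|\le1$ for all $j$, that is, unless $T(B^3)\subset P$.

Let $x,y,z$ be the columns of $T$, so that $|T^*a_j|^2=\lng a_j,x\rng^2+s_j$. Lemma \ref{l1}, with $\chi_j(s)=\chi(\lng a_j,x\rng^2+s)$, yields
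\[
\pi^{-n}\int_{\bbr^{2n}}\Psi(x,y,z)\,dy\,dz=\prod_{j=1}^N\chi(\lng a_j,x\rng^2).
\]
The right-hand side lies between the indicator functions of $(1-\eps)^2K$ and $K$.

Normalize $\Psi$ to a probability density and let $\eps\to0$. The resulting measures live on the compact set $\{T:\,T(B^3)\subset K\}$, so they have a weak limit point. Under this limit, the first column of $T$ is uniform in $K$. By $O(3)$-invariance, so is $Tu$ for every $u\in S^2$.
\end{proof}

\subsection{Marginals in a random direction}
We next show that the marginal of $K$ in the direction of a random point of $K$ is almost Gaussian.

\begin{lemma}\label{l3}
For each $n$, let $X$ and $Y$ be independent and uniformly distributed in an isotropic origin-symmetric convex body in $\bbr^n$. Put
\[
g_t(y)=\E\cos\big(t\lng X,y\rng/\sqrt n\big).
\]
Then, for each fixed $t\in\bbr$, we have $g_t(Y)\to e^{-t^2/2}$ in probability as $n\to\infty$.
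\end{lemma}

\begin{proof}
The coordinates of $X$ are orthonormal in $L^2$, so Bessel's inequality gives $|\nabla g_t|\le|t|/\sqrt n$. By (A),
\begin{equation}\label{vg}
\Var g_t(Y)\le A_nt^2/n .
\end{equation}
It remains to find the limit of $\psi(t)=\E g_t(Y)=\E\cos tZ$, where $Z=\lng X,Y\rng/\sqrt n$.

For a smooth vector field $\varphi$, the Cauchy--Schwarz inequality and (A) give
\[
|\E\lng X,\varphi(X)\rng|=|\E\lng X,\varphi(X)-\E\varphi(X)\rng|\le\big(nA_n\,\E\|D\varphi(X)\|^2\big)^{1/2}.
\]
By the Riesz theorem, there is a matrix-valued function $\tau$ such that, for all $\varphi$,
\[
\E\lng X,\varphi(X)\rng=\E\lng\tau(X),D\varphi(X)\rng,\qquad \E\|\tau(X)\|^2\le nA_n .
\]
The choice $\varphi(x)=x$ shows that $\E\tr\tau(X)=n$. Also,
\[
\E(\tr\tau(X))^2\le n\,\E\|\tau(X)\|^2\le n^2A_n .
\]

For fixed $Y$, take $\varphi(x)=n^{-1/2}\,Y\sin(t\lng x,Y\rng/\sqrt n)$. Averaging over $Y$, we obtain
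\[
\psi'(t)=-\E[Z\sin tZ]=-\frac tn\,\E\big[\lng\tau(X)Y,Y\rng\cos tZ\big].
\]
For a fixed matrix $\tau$, the variable $\lng\tau Y,Y\rng$ has mean $\tr\tau$ and, by (A), variance at most $4A_n\|\tau\|^2$. Hence replacing $\lng\tau(X)Y,Y\rng$ by $\tr\tau(X)$ changes the right-hand side by at most $2|t|A_n/\sqrt n$.

Since $X$ and $Y$ have the same law, $\E[\tr\tau(X)\cos tZ]=\E[\tr\tau(X)\,g_t(X)]$. By \eqref{vg}, this differs from $n\psi(t)$ by at most $|t|A_n\sqrt n$. Altogether,
\[
|\psi'(t)+t\psi(t)|\le(2|t|+t^2)A_n/\sqrt n .
\]
As $\psi(0)=1$ and $A_n=o(\sqrt n)$, it follows that $\psi(t)\to e^{-t^2/2}$.
\end{proof}

\begin{theorem}\label{t1}
If $k\in\{1,2,3\}$, then $\beta(n,k)\to1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $K_n\subset\bbr^n$ be arbitrary origin-symmetric convex bodies. We must show that $\liminf r_k(K_n)/b_{n,k}\ge1$. By affine invariance we may assume that $K_n$ is isotropic. Let $X_n$ be uniform in $K_n$, and let $T_n$ be the restriction to $\bbr^k$ of the random map from Lemma \ref{l2}.

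For fixed $v\in\bbr^k$, the vector $T_nv$ has the law of $|v|X_n$. Hence (A) and Lemma \ref{l3} give
\begin{equation}\label{cv}
\frac{|T_nv|^2}{n}\to|v|^2,\qquad \E_{X_n}\cos\frac{\lng X_n,T_nv\rng}{\sqrt n}\to e^{-|v|^2/2}
\end{equation}
in probability.

Enumerate the points of $\mathbb Q^k$. If $m_n\to\infty$ slowly enough, then with positive probability both errors in \eqref{cv} are less than $1/m_n$ at the first $m_n$ points. We fix such realizations, with $T_n(B^k)\subset K_n$. From now on the maps $T_n$ are deterministic, and \eqref{cv} holds for all $v\in\mathbb Q^k$.

By polarization, $T_n^*T_n/n\to I_k$. Put $L_n=T_n^*/\sqrt n$; this map is surjective for large $n$. The symmetric random vectors $L_nX_n$ have covariance $T_n^*T_n/n$, so their characteristic functions are uniformly Lipschitz. By \eqref{cv}, these functions converge everywhere to $e^{-|v|^2/2}$. Then (C) gives
\[
\sup p_{L_nX_n}\to(2\pi)^{-k/2}.
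\]

On the other hand, $L_nK_n\supset L_nT_n(B^k)$. Therefore
\[
\vol_k(L_nK_n)\ge\kappa_k\,n^{k/2}\det(T_n^*T_n/n)=(1+o(1))\,\kappa_k\,n^{k/2}.
\]
By \eqref{rl} and \eqref{ball}, $r_k(K_n)\ge(1+o(1))\,b_{n,k}$.
\end{proof}

\section{Bodies that do better than ellipsoids}

\subsection{Symmetric bodies}
Let $a=\sqrt3$, so that the cube $Q=[-a,a]^n$ is isotropic. For $F\in G_{n,k}$, put
\[
c_i=|P_Fe_i|^2\in[0,1],\qquad\text{so that}\qquad \sum_{i=1}^nc_i=k .
\]
The following lemma bounds sections of $Q$ by the Gaussian value, with an error caused only by the large $c_i$.

\begin{lemma}\label{l4}
There is a function $\omega:[0,1]\to[0,0.42]$, with $\omega(c)\to0$ as $c\to0$, such that for all $0<k<n$ and $F\in G_{n,k}$,
\[
\frac{\vol_{n-k}(Q\cap F^\perp)}{\vol_n(Q)}\le(2\pi)^{-k/2}\exp\Big(\sum_{i=1}^nc_i\,\omega(c_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $f=(2a)^{-1}\mathbf 1_{[-a,a]}$. Put $f_i=f$ if $c_i\le5/8$. If $c_i>5/8$, use instead the majorant
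\[
f_i(x)=(2a)^{-1}e^{(3-x^2)/16}\ge f(x).
\]
The quantity to be estimated is at most $p(0)$, where
\[
p(y)=\int_{y+F^\perp}\prod_i f_i(x_i)\,dx,\qquad y\in F .
\]
The function $p$ is log-concave and positive near the origin, hence continuous there. Its Fourier transform is $\prod_i\hat f_i(\xi_i)$, $\xi\in F$.

Indices with $c_i=0$ contribute the factor $\hat f(0)=1$. For the others, $\xi_i=\sqrt{c_i}\,\lng\xi,w_i\rng$ with $w_i=P_Fe_i/\sqrt{c_i}$, and $\sum_i c_i\,w_i\otimes w_i=I_F$. By Fourier inversion and \eqref{bl},
\[
p(0)\le(2\pi)^{-k}\int_F\prod_i|\hat f_i(\xi_i)|\,d\xi\le(2\pi)^{-k/2}\prod_i\Omega(c_i)^{c_i},
\]
where
\[
\Omega(c_i)=\frac1{\sqrt{2\pi}}\int_\bbr|\hat f_i(\sqrt{c_i}\,t)|^{1/c_i}\,dt .
\]
The bounds below show that these integrals are finite, which justifies the inversion.

Suppose $0<c\le5/8$ and let $q=1/c\ge8/5$. Here $\hat f(\xi)=\sin(a\xi)/(a\xi)$. We have $|\sin z/z|\le e^{-z^2/6}$ for $|z|\le\pi$, and $|\sin z/z|\le1/|z|$ otherwise. Hence
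\[
\Omega(c)\le1+\sqrt{\frac{2q}{3\pi}}\;\frac{\pi^{1-q}}{q-1}.
\]
The right-hand side decreases in $q$, is less than $1.49$ at $q=8/5$, and tends to $1$ as $q\to\infty$.

Suppose $c>5/8$. The Fourier transform of the majorant is $Me^{-4\xi^2}$, where $M=\sqrt{4\pi/3}\,e^{3/16}=2.468\ldots$. Thus
\[
\Omega(c)=\frac{M^{1/c}}{\sqrt8}\le\frac{M^{8/5}}{\sqrt8}<1.51 .
\]
Since $\log1.51<0.42$, we may take $\omega=\max(0,\log\Omega)$ and $\omega(0)=0$.
\end{proof}

Let $\Theta_1$ be the first coordinate of a uniform point of $S^{k-1}$, and let $Y_k=\sqrt k\,\Theta_1$, so that $\E Y_k^2=1$. Define
\[
D_k(z)=\E\big(\sqrt z\,|Y_k|-a\big)_+^2,\qquad z\ge0 .
\]
The function $z\mapsto(\sqrt z-a)_+^2$ has the nondecreasing derivative $(1-a/\sqrt z)_+$. Hence $D_k$ is convex. From $(s-a)_+^2\ge s^2-2as$ we get $D_k(z)\ge z-2a\sqrt z$, and so
\begin{equation}\label{big}
D_k(z)\ge0.9\,z\qquad\text{for } z\ge1200 .
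\end{equation}

The largest value of $|Y_k|$ is $\sqrt k$. Therefore $D_k(1)>0$ exactly when $k\ge4$. Since $Y_k$ tends in law to a standard Gaussian variable,
\begin{equation}\label{d}
d:=\inf_{k\ge4}D_k(1)\in(0,1].
\end{equation}

\begin{lemma}\label{l5}
Let $\eps>0$ and $K=\{x\in Q:\ |x|^2\le(1+\eps)n\}$. For $F\in G_{n,k}$, put $z_i=nc_i/k$ and $\bar D=n^{-1}\sum_iD_k(z_i)$. Then $\bar D\ge D_k(1)$, and
\[
\vol_k(K|F)\le\kappa_k\,n^{k/2}\exp\big(k(\eps-\bar D)/2\big).
\]
\end{lemma}

\begin{proof}
The numbers $z_i$ have average $1$, so $\bar D\ge D_k(1)$ by Jensen's inequality. If $|s|\le a$ and $t\in\bbr$, then
\[
2st=s^2+t^2-(t-s)^2\le s^2+t^2-(|t|-a)_+^2 .
\]
Apply this with $s=x_i$ and $t=\sqrt n\,u_i$, where $x\in K$ and $u\in S^{n-1}$. Summing over $i$ gives
\[
\frac{h_K(u)}{\sqrt n}\le1+\frac\eps2-\frac1{2n}\sum_{i=1}^n\big(\sqrt n\,|u_i|-a\big)_+^2 .
\]
If $u$ is uniform on $S^{n-1}\cap F$, then $\sqrt n\,u_i$ has the law of $\sqrt{z_i}\,Y_k$. Hence the mean of $h_K$ over this sphere is at most $\sqrt n\,\big(1+(\eps-\bar D)/2\big)$. It remains to use \eqref{ur} and $1+x\le e^x$.
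\end{proof}

\begin{theorem}\label{t2}
There are absolute constants $\eps,\delta>0$ with the following property. If $4\le k\le\delta n$, then the origin-symmetric body
\[
K=[-\sqrt3,\sqrt3]^n\cap\sqrt{(1+\eps)n}\;B^n
\]
satisfies $r_K(F)\le e^{-\delta k}\,b_{n,k}$ for every $F\in G_{n,k}$.
\end{theorem}

\begin{proof}
Put $\eps=d/150$, with $d$ from \eqref{d}. Choose $\eta>0$ such that $\omega(c)\le\eps$ for $c\le\eta$.

If $X$ is uniform in $Q$, then $\E|X|^2=n$ and $\Var|X|^2=4n/5$. By Chebyshev's inequality, $\vol_n(K)/\vol_n(Q)\to1$ as $n\to\infty$. Choose $\delta\le\min(\eta/1200,\,d/200)$ so small that
\begin{equation}\label{vq}
\vol_n(Q)\le e^{d/200}\vol_n(K)\qquad\text{for } n\ge4/\delta .
\end{equation}

Let $4\le k\le\delta n$ and $F\in G_{n,k}$. If $c_i\le\eta$, then $z_i\,\omega(c_i)\le\eps z_i$. If $c_i>\eta$, then $z_i\ge\eta/\delta\ge1200$, and \eqref{big} gives
\[
z_i\,\omega(c_i)\le0.42\,z_i\le0.47\,D_k(z_i).
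\]
Consequently,
\[
\sum_{i=1}^nc_i\,\omega(c_i)=\frac kn\sum_{i=1}^nz_i\,\omega(c_i)\le k\,(\eps+0.47\,\bar D).
\]

The largest section of $K$ parallel to $F^\perp$ is the central one, and it lies in $Q\cap F^\perp$. Combining Lemmas \ref{l4} and \ref{l5} with \eqref{vq}, we obtain
\[
r_K(F)\le e^{d/200}\,\kappa_k\Big(\frac n{2\pi}\Big)^{k/2}\exp\Big(k\Big(\frac{3\eps}2-0.03\,\bar D\Big)\Big).
\]
Since $\bar D\ge d$, the last factor is at most $e^{-dk/50}$. By \eqref{ball},
\[
\kappa_k\Big(\frac n{2\pi}\Big)^{k/2}\le\Big(1-\frac kn\Big)^{-k/2}b_{n,k}\le e^{k^2/n}\,b_{n,k}\le e^{dk/200}\,b_{n,k}.
\]
Thus $r_K(F)\le e^{-dk/100}\,b_{n,k}\le e^{-\delta k}\,b_{n,k}$.
\end{proof}

The exponential order in Theorem \ref{t2} cannot be improved.

\begin{theorem}\label{t3}
There is an absolute constant $\delta>0$ such that $\beta^*(n,k)\ge\delta^k$ for all $0<k<n$.
\end{theorem}

\begin{proof}
Let $K$ be isotropic and $X$ uniform in $K$. By (B), $(\vol_n(K)/\kappa_n)^{1/n}\ge c\sqrt n$ with an absolute constant $c>0$. By \eqref{al}, some $F\in G_{n,k}$ satisfies $\vol_k(K|F)\ge\kappa_k(c\sqrt n)^k$.

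The vector $P_FX$ is isotropic in $F$, so its entropy is at most $\frac k2\log(2\pi e)$. Its entropy is also at least $-\log\sup p_{P_FX}$. Hence $\sup p_{P_FX}\ge(2\pi e)^{-k/2}$. Now apply \eqref{rl} and \eqref{ball}.
\end{proof}

Since $\beta\ge\beta^*$, Theorems \ref{t2} and \ref{t3} give \eqref{b}. Together with Theorem \ref{t1}, they imply the following.

\begin{corollary}
For a fixed $k\ge1$, we have $\beta(n,k)\to1$ as $n\to\infty$ if and only if $k\le3$.
\end{corollary}

\subsection{Non-symmetric bodies}
Let $\Delta$ be an isotropic triangle in $\bbr^2$. Put $Q_n=\Delta^m$ if $n=2m$, and $Q_n=\Delta^m\times[-a,a]$ if $n=2m+1$. This body is isotropic.

An isotropic Euclidean ball has diameter $2\sqrt{n+2}$. The next lemma shows that almost all of $Q_n$ fits into a convex set whose diameter is smaller by a fixed factor.

\begin{lemma}\label{l6}
There are a constant $\theta<1$ and convex bodies $K_n\subset Q_n$ such that $\vol_n(K_n)/\vol_n(Q_n)\to1$, and $\diam K_n\le2\theta\sqrt n$ for all large $n$.
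\end{lemma}

\begin{proof}
For $x\in\bbr^2$, let $\rho(x)$ be the distance from $x$ to $-\Delta$, and put
\[
\psi(x)=2|x|^2-\tfrac12\,\rho(x)^2 .
\]
This function is convex, because $|x|^2-\rho(x)^2=\max_{z\in-\Delta}\big(2\lng x,z\rng-|z|^2\big)$ is convex. If $x,y\in\Delta$, then $|x+y|\ge\max(\rho(x),\rho(y))$. Hence
\begin{equation}\label{dm}
|x-y|^2=2|x|^2+2|y|^2-|x+y|^2\le\psi(x)+\psi(y).
\end{equation}

The mean of $|x|^2$ over $\Delta$ is $2$, and $\rho>0$ on a set of positive area in $\Delta$. So the mean of $\psi$ over $\Delta$ equals $4(1-\sigma)$ with $0<\sigma<1$.

Let $x^{(1)},\dots,x^{(m)}\in\Delta$ be the planar components of $x\in Q_n$, and define
\[
K_n=\Big\{x\in Q_n:\ \sum_{i=1}^m\psi(x^{(i)})\le4m\,(1-\sigma/2)\Big\}.
\]
The statement about volumes is the law of large numbers. By \eqref{dm},
\[
(\diam K_n)^2\le8m\,(1-\sigma/2)+12\le4n\,(1-\sigma/2)+12 .
\]
We may therefore take $\theta=\sqrt{1-\sigma/3}$.
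\end{proof}

\begin{theorem}\label{t4}
For every fixed $k\ge1$, the bodies of Lemma \ref{l6} satisfy
\[
\limsup_{n\to\infty}\frac{r_k(K_n)}{b_{n,k}}\le\theta^k .
\]
In particular, in all sufficiently high dimensions, \eqref{q} with $k=1$ fails for some non-symmetric convex body.
\end{theorem}

\begin{proof}
Take arbitrary $F_n\in G_{n,k}$. Let $L_n:\bbr^n\to\bbr^k$ be the orthogonal projection onto $F_n$, followed by an isometry onto $\bbr^k$. Let $X$ be uniform in $Q_n$. Since $K_n\subset Q_n$, Lemma \ref{l6} gives
\begin{equation}\label{ns}
r_{K_n}(F_n)\le(1+o(1))\,\vol_k(L_nK_n)\,\sup p_{L_nX}.
\end{equation}

Let $P_i$ be the orthogonal projection onto the coordinate space of the $i$-th factor of $Q_n$. Put $c_i=\|L_nP_i\|^2$, so that $\sum_ic_i=k$. Define
\[
H=\{i:\ c_i>n^{-1/2}\},\qquad \Sigma_n=\sum_{i\notin H}L_nP_iL_n^* .
\]
Then $|H|\le k\sqrt n$ and $0\le\Sigma_n\le I_k$. It suffices to bound \eqref{ns} along subsequences on which $\Sigma_n$ converges to some matrix $\Sigma$.

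We first estimate the projection. Let $x,y\in K_n$ and $v\in S^{k-1}$. Split $\lng x-y,L_n^*v\rng$ into the contributions of $i\notin H$ and $i\in H$. The factors of $Q_n$ have diameters bounded by an absolute constant $C$, so the Cauchy--Schwarz inequality gives
\[
\lng L_n(x-y),v\rng\le2\theta\sqrt n\,\lng\Sigma_nv,v\rng^{1/2}+C\,|H|^{1/2}.
\]
Therefore
\[
\frac{L_nK_n-L_nK_n}{2\sqrt n}\subset\theta\,\Sigma_n^{1/2}B^k+o(1)\,B^k .
\]
By the Brunn--Minkowski inequality and continuity of volume,
\begin{equation}\label{pr}
\limsup n^{-k/2}\vol_k(L_nK_n)\le\kappa_k\,\theta^k\sqrt{\det\Sigma}.
\end{equation}

Suppose $\det\Sigma=0$. The vector $L_nX$ is isotropic and log-concave, so $\sup p_{L_nX}\le C^k$ by (B). Then \eqref{ns}, \eqref{pr}, and \eqref{ball} show that $r_{K_n}(F_n)/b_{n,k}\to0$.

Suppose $\det\Sigma>0$, and let $W_n=\sum_{i\notin H}L_nP_iX$. The summands are independent, centered, and bounded by $Cn^{-1/4}$. Their covariances add up to $\Sigma_n$. By the Lindeberg theorem, $W_n$ tends in law to a Gaussian vector with covariance $\Sigma$. As $W_n$ is log-concave and independent of $L_nX-W_n$, fact (C) yields
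\[
\sup p_{L_nX}\le\sup p_{W_n}\to(2\pi)^{-k/2}(\det\Sigma)^{-1/2}.
\]
When this is multiplied by \eqref{pr}, the determinant cancels. By \eqref{ball}, we get $\limsup r_{K_n}(F_n)/b_{n,k}\le\theta^k$.

For the last statement, note that $r_1(K_n)<b_{n,1}$ by a fixed factor for large $n$. By Theorem \ref{t1}, such a body cannot be centrally symmetric when $n$ is large.
\end{proof}

\begin{remark}
The number three has the same origin in Theorems \ref{t1} and \ref{t2}. The uniform distribution of variance $1$ lives on $[-\sqrt3,\sqrt3]$. It is a marginal of the sphere of radius $\sqrt3$ in $\bbr^3$, and Lemma \ref{l2} extends this fact to all symmetric convex bodies. For $k\ge4$, the sphere of radius $\sqrt k$ has a marginal of variance $1$ that no longer fits into this interval. This is precisely the inequality $D_k(1)>0$.
\end{remark}

\noindent{\bf Problem.} Is $\beta(n,k)=1$ for $k=2,3$ and all $n>k$? For each $n$, what is the largest $k$ with $\beta(n,k)<1$? By Theorem \ref{t2} and Petty's theorem, this number lies between $\lfloor\delta n\rfloor$ and $n-2$ when $n$ is large.

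\end{document}
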